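# A short proof that maximum list-$k$-colourable induced subgraph is polynomial in $(P_5+rK_1)$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henderson, Smith-Roberge, Spirkl and Whitman proved that, for fixed $k$ and $r$, a maximum-weight list-$k$-colourable induced subgraph of a $(P_5+rK_1)$-free graph can be found in polynomial time. We give a proof of about two pages, with running time $n^{O(k(k+r)^2)}$. It rests on one elementary fact: in a $P_5$-free graph, every connected set has a connected subset with the same closed neighbourhood and with independence number at most two. The only external result we use is the algorithm for maximum-weight independent set in $P_5$-free graphs, which the earlier proofs also use.

## 1. Introduction

An *instance with $k$ colours* consists of an $n$-vertex graph $G=(V,E)$, nonnegative vertex weights $w$, and sets $L_1,\dots,L_k\subseteq V$. Here $L_c$ is the set of vertices whose list contains the colour $c$. A set $S\subseteq V$ is *feasible*, or *$L$-feasible*, if
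$$S=I_1\cup\dots\cup I_k\quad\text{for some independent sets } I_c\subseteq L_c .$$
Equivalently, $G[S]$ has a proper colouring from the lists. To *solve* the instance is to find a feasible set of maximum weight.

**Theorem 1.** *For fixed integers $k,r\ge0$, instances with $k$ colours on $(P_5+rK_1)$-free graphs can be solved in polynomial time. For $k\ge1$ the time is $n^{O(k(k+r)^2)}$.*

As in all the earlier proofs, we take the case $k=1$, $r=0$ as known.

**Theorem A** (Lokshtanov, Vatshelle and Villanger [10]). *A maximum-weight independent set of a $P_5$-free graph with nonnegative vertex weights can be found in polynomial time.*

Outside Theorem A we only add and compare weights, and we count each such operation as one step.

### Previous work

Hoàng, Kamiński, Lozin, Sawada and Shu [8] showed that $k$-colourability of $P_5$-free graphs can be decided in polynomial time. Couturier, Golovach, Kratsch and Paulusma [4] extended this to list colouring of $(P_5+rK_1)$-free graphs. For the optimisation problem, Agrawal, Lima, Lokshtanov, Rzążewski, Saurabh and Sharma [1] settled the case $k=2$, $r=0$ without lists.

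The polynomial-time statement of Theorem 1 is due to Henderson, Smith-Roberge, Spirkl and Whitman [7]. Their proof starts from the theorem that a connected $P_5$-free graph has a dominating clique or $P_3$ [2, 3]. It enumerates "canvases", which are tuples subject to ten conditions, and prunes the lists by five rules. An exchange argument then shows that the resulting subgraphs can replace the components of an optimum one at a time. I know of no other proof of the full statement; see [5] for a recent account of the area.

Independently, Lokshtanov, Rzążewski, Saurabh, Sharma and Zehavi [9] solved the case $r=0$ in time $n^{O(k^4)}$, in the more general setting of list homomorphisms. They use the same domination theorem, a cleaning procedure based on modules, and an exchange argument.

### What is new

The contribution is a simpler proof. Two observations shorten it.

1. **One structural lemma suffices.** By Lemma 2, the closed neighbourhood of a connected $k$-colourable set in a $P_5$-free graph is *exactly* the closed neighbourhood of at most $2k$ of its vertices. No cleaning is needed. All components of an optimum can therefore be replaced at once, with no exchange argument. Applied to a star, the same lemma gives the list reduction.
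2. **The isolated vertices can be removed by induction.** For a vertex $v$ of the optimum, we separate $N(v)$, where $k$ drops, from $G-N[v]$, where $r$ drops. Components of the optimum then matter only when $r=0$. In [7] they are handled for general $r$, which requires guessing how each component interacts with the rest of the solution.

The proof uses no canvases, modules or domination theorem. It also improves the exponent for list colouring with $r=0$ from $O(k^4)$ to $O(k^3)$. A small modification gives a common generalisation of the theorems of [7] and [9] (Section 4).

Several ideas are borrowed, though everything apart from Theorem A is proved here. Private-neighbour arguments for minimal connected dominating sets are standard [2, 3]. Removing dependencies between the parts defined by a small set, and then inducting on $k$, comes from [8]. Guessing $r+2$ vertices of a colour class to do so is as in [7], and as in [9] for $r=0$. The auxiliary graph in Section 3 is the "blob graph" of Gartland et al. [6]. Its use for this problem, and the restriction to the sets called $R_D$ below, follow [1].

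### Notation

For $X\subseteq V$, let $N(X)$ be the set of vertices with a neighbour in $X$, and let $N[X]=X\cup N(X)$. The set $X$ is *connected* if it is nonempty and $G[X]$ is connected. Two sets $X,Y$ *touch* if $N[X]\cap Y\neq\emptyset$, that is, if they intersect or are joined by an edge. In running times we assume $n\geq2$.

## 2. Three lemmas

**Lemma 2.** *In a $P_5$-free graph $G$, every connected set $C$ contains a connected set $D$ such that $N[D]=N[C]$ and $D$ has no three pairwise nonadjacent vertices.*

*Proof.* Let $D\subseteq C$ be a minimal connected set with $N[D]=N[C]$, and suppose that $a_1,a_2,a_3\in D$ are pairwise nonadjacent. A shortest path in $G[D]$ between two of them has three or four vertices. Each of its inner vertices is adjacent to an end, so it avoids the third. Hence, for each $i$, the two vertices $a_j$ with $j\ne i$ lie in the same component $D_i$ of $G[D]-a_i$.

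Each $a_i$ has a neighbour $b_i\notin N[D_i]$. Indeed, if $G[D]-a_i$ has another component, take a neighbour of $a_i$ in that component. Otherwise $D_i=D\setminus\{a_i\}$, and minimality gives a vertex $b_i\in N[a_i]\setminus N[D_i]$, which differs from $a_i$ because $a_i\in N[D_i]$. The $b_i$ are distinct, since $b_i$ is adjacent to $a_j$ only when $j=i$.

Let $P$ be a shortest path from $a_1$ to $a_2$ in $G[D]$. For $i=1,2,3$ we have $V(P)\setminus\{a_i\}\subseteq D_i$. So $b_i$ is not on $P$ and has no neighbour in $V(P)\setminus\{a_i\}$. It follows that $b_1b_2$ is an edge, as otherwise $b_1Pb_2$ is an induced path on at least five vertices. By symmetry, $b_2b_3$ is an edge. But then $Pb_2b_3$ is an induced path on at least five vertices, a contradiction. ∎

Say that a vertex $v$ *splits* a set $U\subseteq V$ if no edge of $G[U]$ has exactly one end in $N(v)$. In that case $v$ also splits every subset of $U$. Since $v\notin N(v)$,
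$$\text{if $v$ splits $U$ and $v\in U$, then } U\cap N(v)=\emptyset. \tag{1}$$

**Lemma 3.** *Let $v$ be a vertex of a $(P_5+rK_1)$-free graph $G$. In time $n^{O(r+1)}$ one can list a family $\mathcal U_v$ of sets, each split by $v$, such that every independent set of $G$ is contained in one of them.*

*Proof.* Let $M=V\setminus N(v)$. Call $B$ a *candidate* if $B=M\cap T$ or $B=M\setminus N(T)$ for some set $T$ of at most $r+2$ vertices. Let $\mathcal U_v$ consist of the sets
$$B\cup\bigl(N(v)\setminus N(B)\bigr),\qquad B\text{ a candidate}.$$
Each of these is split by $v$.

Let $I$ be independent, and put $A=I\cap N(v)$ and $J=I\cap M$. It suffices to find a candidate $B\supseteq J$ with no edge to $A$. If $A=\emptyset$, take $B=M$. If $|J|<r$, take $B=J$.

Otherwise choose $Z\subseteq J$ with $|Z|=r$. Note that $v\notin Z$, because $A\ne\emptyset$. The graph $G'=G-N[Z]$ is $P_5$-free and contains the connected set $A\cup\{v\}$. By Lemma 2 applied to this set in $G'$, there is $Y\subseteq A$ with $1\le|Y|\le2$ such that
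$$N(A)\cap V(G')\subseteq N[Y\cup\{v\}]=N(Y)\cup N(v).$$
Take $B=M\setminus N(Y\cup Z)$. Since $Y\cup Z\subseteq I$, we have $J\subseteq B$. Every vertex of $B$ lies either in $Z$, or in $G'$ but outside $N(Y)\cup N(v)$. In both cases it has no neighbour in $A$. ∎

**Lemma 4.** *Consider an instance with $k\ge1$ colours on a $(P_5+rK_1)$-free graph $G$, and a nonempty set $D\subseteq V$. One can find a feasible set at least as heavy as every feasible set containing $D$ in $n^{O(k|D|(r+1))}$ steps, where a step may be a call that solves an instance*

- *(a) with $k-1$ colours on an induced subgraph of $G$, or*
- *(b) with $k$ colours on $G-N[D]$, if this graph is nonempty.*

*Proof.* For every choice of sets $U_{v,c}\in\mathcal U_v$, one for each $v\in D$ and each colour $c$, put
$$L'_c=L_c\cap\bigcap_{v\in D}U_{v,c}.$$
Keep the choice if $D\subseteq L'_1\cup\dots\cup L'_k$. Every $L'$-feasible set is $L$-feasible. Conversely, an $L$-feasible set $I_1\cup\dots\cup I_k\supseteq D$ is $L'$-feasible for some kept choice: take $U_{v,c}\supseteq I_c$ for all $v$ and $c$. So it suffices to solve every kept instance $L'$ and return the heaviest answer, or $\emptyset$ if no choice is kept.

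Fix a kept $L'$. Partition $V$ by making each vertex of $D$ a part on its own, and grouping the other vertices $x$ according to $N(x)\cap D$. Every $v\in D$ splits every $L'_c$. So the ends of an edge of $G[L'_c]$ have the same neighbours in $D$, and by (1) neither end is in $D$. Thus every such edge lies within one part. Consequently a set is $L'$-feasible if and only if its intersection with each part is, and we may solve the parts separately.

The parts inside $D$ are single vertices and are trivial. The part $V\setminus N[D]$, if present, is an instance of type (b). Every other part lies in $N(v)$ for some $v\in D$. As the choice was kept, $v\in L'_c$ for some $c$. By (1), the part is disjoint from $L'_c$, so it is an instance of type (a). ∎

## 3. Proof of Theorem 1

We use induction on $k+r$. If $k=0$ or $V=\emptyset$, return $\emptyset$. Otherwise, calls of type (a) in Lemma 4 can be answered by induction.

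**Case $r\ge1$.** For each vertex $v$, apply Lemma 4 with $D=\{v\}$. The graph $G-N[v]$ is $(P_5+(r-1)K_1)$-free, so calls of type (b) can also be answered by induction. The heaviest of the $n$ resulting sets is optimal.

**Case $r=0$.** Let $\mathcal D$ be the family of connected sets with at most $2k$ vertices. For $D\in\mathcal D$ put
$$R_D=\{x\in V: N[x]\subseteq N[D]\}.$$
Apply Lemma 4 to $D$ in the instance restricted to $G[R_D]$. Since $D\subseteq R_D\subseteq N[D]$, there are no calls of type (b). We obtain a feasible set $F_D\subseteq R_D$ such that
$$w(F_D)\ge w(C)\quad\text{for every feasible $C$ with } D\subseteq C\subseteq R_D. \tag{2}$$

Let $\Gamma$ be the graph with vertex set $\mathcal D$ in which two distinct sets are adjacent if they touch. Give the vertex $D$ the weight $w(F_D)$.

*The graph $\Gamma$ is $P_5$-free.* Suppose $D_1,\dots,D_5$ is an induced path of $\Gamma$. Then $G[D_1\cup\dots\cup D_5]$ is connected. Take a shortest path in it from $D_1$ to $D_5$; this path is induced in $G$. Label each of its vertices by the index of a set $D_i$ containing it, using $1$ and $5$ for the ends. Consecutive labels differ by at most one, so the path has at least five vertices, a contradiction.

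Use Theorem A to find a maximum-weight independent set $\mathcal I$ of $\Gamma$, and return
$$F=\bigcup_{D\in\mathcal I}F_D .$$

*The set $F$ is feasible and has the same weight as $\mathcal I$.* Let $D,D'\in\mathcal I$ be distinct, so that they do not touch. As $N[F_D]\subseteq N[D]$, the sets $F_D$ and $D'$ do not touch. As $N[F_{D'}]\subseteq N[D']$, neither do $F_D$ and $F_{D'}$. So $F$ is a disjoint union of feasible sets with no edges between them.

*The set $F$ is optimal.* Let $S$ be feasible, and let $C_1,\dots,C_m$ be the vertex sets of the components of $G[S]$. Lemma 2 gives connected sets $D_i\subseteq C_i$ with $N[D_i]=N[C_i]$, each having at most two vertices in each colour class of $S$. Thus $D_i\in\mathcal D$ and $D_i\subseteq C_i\subseteq R_{D_i}$. The $D_i$ lie in different components of $G[S]$, so they form an independent set of $\Gamma$. By the choice of $\mathcal I$ and by (2),
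$$w(F)\ \ge\ \sum_{i=1}^m w(F_{D_i})\ \ge\ \sum_{i=1}^m w(C_i)\ =\ w(S).$$

**Running time.** In both cases the algorithm takes $n^{O(k(k+r))}$ steps, counting each recursive call as one step. This includes running Theorem A on $\Gamma$, which has $n^{O(k)}$ vertices. Every recursive call is on an induced subgraph of $G$ and decreases $k$ or $r$, so the recursion has depth at most $k+r$. The total time is $n^{O(k(k+r)^2)}$. ∎

## 4. Extension to list homomorphisms

This section is not needed for Theorem 1. Let $H$ be a loopless graph on $\{1,\dots,k\}$. Now call $S$ *feasible* if there is a homomorphism from $G[S]$ to $H$ whose colour classes satisfy $I_c\subseteq L_c$. The case $H=K_k$ is the problem of [7], and the case $r=0$ of the next theorem is the result of [9].

**Theorem 5.** *For fixed $H$ and $r$, a maximum-weight feasible set in a $(P_5+rK_1)$-free graph can be found in time $n^{O(k^2(k+r)^2)}$.*

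*Proof.* Apart from Lemma 4, Section 3 uses three properties of feasible sets. They are $k$-colourable, they are closed under taking subsets, and they are closed under unions of pairwise non-touching sets. All three still hold. It remains to adapt Lemma 4, with calls of type (a) now having a target $H-c$.

Call an ordered pair of colours $(c,c')$ *bad* if $cc'\notin E(H)$. In particular, $(c,c)$ is bad. For each $v\in D$ and each bad pair $(c,c')$, choose $U\in\mathcal U_v$, delete $N(v)\setminus U$ from $L_c$, and delete $V\setminus(N(v)\cup U)$ from $L_{c'}$. Let $L'$ be the result of all these deletions, and keep it if $D\subseteq\bigcup_cL'_c$.

If $S\supseteq D$ is feasible with colour classes $I_c$, then $(I_c\cap N(v))\cup(I_{c'}\setminus N(v))$ is independent for each bad pair $(c,c')$. Choosing each $U$ to contain the corresponding set gives a kept $L'$ for which $S$ is feasible.

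Fix a kept $L'$, and let $xy$ be an edge with $x\in L'_c$, $y\in L'_{c'}$ and $(c,c')$ bad. If some $v\in D$ were adjacent to $x$ but not to $y$, then both $x$ and $y$ would lie in the set $U$ chosen for $v$ and $(c,c')$. This is impossible, since $v$ splits $U$. The pair $(c',c)$ is also bad, so $x$ and $y$ have the same neighbours in $D$. As they are adjacent, neither is in $D$.

Hence edges between different parts of the partition in Lemma 4 impose no constraint. Taking $c=c'$ also shows that $v\in D\cap L'_c$ implies $N(v)\cap L'_c=\emptyset$. The parts can therefore be solved separately, exactly as before. There are now $n^{O(k^2|D|(r+1))}$ choices, which multiplies the exponent of the running time by $k$. ∎
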